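\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\DD{\mathbb D}
\def\eps{\varepsilon}
\def\les{\lesssim}
\def\la{\langle}
\def\ra{\rangle}
\def\del{\partial}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\bg{\mathbf g}
\def\fa{\mathfrak a}
\def\fe{\mathfrak e}
\def\fs{\mathfrak s}
\def\cH{\mathcal H}
\def\cP{\mathcal P}
\def\cM{\mathcal M}
\def\cT{\mathcal T}
\def\cK{\mathcal K}
\def\cE{\mathcal E}
\def\cR{\mathcal R}
\def\Lie{\mathcal L}
\def\snabla{\nabla_{\!\perp}}

\begin{document}

\title[Linear waves on thin black rings]{On the boundedness of linear waves on thin black rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the energy of scalar waves outside a sufficiently thin Emparan--Reall black ring remains bounded, without symmetry assumptions and without loss of derivatives. These spacetimes have both an ergoregion and stably trapped null geodesics, and the wave equation on them does not separate. Boundedness is the unverified hypothesis in the logarithmic decay theorems of Moschidis and Benomio. We decompose with respect to the angular momentum $m$ along the ring and obtain estimates uniform in $m$. There are two regimes. The superradiant energies lie below the centrifugal barrier, and one positive commutator estimate controls them for all $m\neq0$. At all other energies, which include the trapped ones, a conserved quantity is coercive and no decay is needed.
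\end{abstract}

\maketitle

\section{Introduction}

Linear waves outside a rotating black hole can extract energy from it, and they can be held back by trapped null geodesics. On Schwarzschild only the second effect occurs, and sharp pointwise decay is known \cite{DSS}, \cite{Tat}. On subextremal Kerr both effects are under control, see \cite{DRb}, \cite{TT}, \cite{AB}, \cite{DRSR} and the lecture notes \cite{DRl}. For higher dimensional black holes with spherical horizon we refer to \cite{Sch}, \cite{LMTT}, \cite{Pet}.

Much less is known about the black rings of Emparan and Reall \cite{ER1}. These are asymptotically flat vacuum black holes in five dimensions with horizon $S^1\times S^2$. Benomio \cite{Ben} showed that thin rings trap waves stably, so that local energy cannot decay faster than logarithmically. A matching upper bound follows from the work of Moschidis \cite{Mos}. Both theorems \emph{assume} that the energy of all solutions is uniformly bounded. Because of superradiance, this was known only for axisymmetric solutions and for fixed non-superradiant frequencies, and the general case is recorded as open in \cite[Remark 1.5]{Ben}. In this paper we prove it for all sufficiently thin rings.

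After a rescaling, the ring of thickness $\nu\in(0,1)$ has the metric \cite[Section 3.1]{ER2}
\begin{multline}\label{eq:metric}
g=-\frac{F(y)}{F(x)}\Big(dt'-C_\nu\frac{1+y}{F(y)}\,d\psi'\Big)^2\\
+\frac{F(x)}{(x-y)^2}\Big[-\frac{G(y)}{F(y)}d\psi'^2-\frac{dy^2}{G(y)}+\frac{dx^2}{G(x)}+\frac{G(x)}{F(x)}d\phi'^2\Big],
\end{multline}
where $F(\xi)=1+\lambda\xi$, $G(\xi)=(1-\xi^2)(1+\nu\xi)$, and
\[
\lambda=\frac{2\nu}{1+\nu^2},\qquad C_\nu^2=\lambda(\lambda-\nu)\frac{1+\lambda}{1-\lambda}.
\]
The exterior is $|x|\le1$, $-1/\nu<y\le-1$, and spatial infinity is $x=y=-1$. We put
\[
s=-y,\quad \tau=x+s,\quad (\phi,\psi)=\sqrt{1+\nu^2}\,(\phi',\psi'),\quad
t=\sqrt{\frac{(1-\nu)(1+\nu^2)}{2(1+\nu)}}\;t'.
\]
The angles $\phi,\psi$ then have period $2\pi$. With $T=\del_t$ and $\Phi=\del_\psi$, the horizon $s=1/\nu$ is generated by $T+\Phi$. We regard $(r_1,\phi)$ and $(r_2,\psi)$, where
\[
r_1=\frac{\sqrt{1-x^2}}{\tau},\qquad r_2=\frac{\sqrt{s^2-1}}{\tau},
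\]
as polar coordinates on $\R^2\times\R^2$. This identifies each slice $t=\mathrm{const}$ with the open set $\Sigma=\{s<1/\nu\}\subset\R^4$, the complement of a thin tube around the unit circle in the second plane. Let $N$ be the normal to the slices with $Nt=1$, and let $E[u](t)$ be the energy of $u$ on a slice with respect to $N$, see \eqref{eq:E}. It is positive but not conserved.

\begin{thm}\label{thm:main}
There is $\nu_0>0$ such that for every $0<\nu\le\nu_0$ there is a constant $C$ with the following property. All solutions of $\Box_gu=0$ with data in $C_c^\infty(\Sigma)$ satisfy
\[
C^{-1}E[u](0)\le E[u](t)\le C\,E[u](0)\qquad\text{for all } t\in\R.
\]
\end{thm}

By density the same holds for all data of finite energy. In particular, there are no exponentially growing modes. This agrees with the numerical study \cite{CDY} of the limit $\nu\to0$. It contrasts with gravitational perturbations, which are observed numerically to grow \cite{SW}, \cite{FKT}, and with rings carrying a second spin, on which scalar waves are expected to grow \cite{Dias}. We have not computed $\nu_0$, and we prove nothing for thicker rings.

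The superradiant part of a solution does better than stay bounded. Write $u=\sum_m u_m$ with $\Phi u_m=imu_m$. A wave $e^{-i\omega t+im\psi}$ is superradiant if $0<\omega/m<1$. Put $d=1/400$ and fix a real $\beta\in C_c^\infty((-3d,1+3d))$ with $\beta=1$ on $[-2d,1+2d]$. For $m\ne0$ let
\begin{equation}\label{eq:split}
u_m^\flat=\beta(i\del_t/m)\,u_m,\qquad u_m^\sharp=u_m-u_m^\flat .
\end{equation}

\begin{thm}\label{thm:iled}
In the setting of Theorem~\ref{thm:main}, for every compact $\cK\subset\Sigma$,
\[
\sum_{m\ne0}\int_\R\int_{\cK}\big(|Tu_m^\flat|^2+|\nabla u_m^\flat|^2\big)\,dV\,dt\le C_{\nu,\cK}\,E[u](0).
\]
\end{thm}

Here and below, $\nabla$ and $dV$ are the Euclidean gradient and volume.

\subsection{Extension up to the event horizon}

The energy $E$ degenerates at the horizon, and the data in Theorem~\ref{thm:main} vanish near it. Both restrictions can be removed. Let $0\le\chi_*(s)\le1$ be smooth, equal to $0$ for $s\le2$ and to $1$ near $s=1/\nu$, and define
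\begin{equation}\label{eq:star}
t_*=t+h(s),\quad \psi_*=\psi+h(s),\quad h(s)=-\int_1^s\frac{\nu\,\chi_*(\sigma)\,d\sigma}{(1-\nu\sigma)\sqrt{\sigma^2-1}} .
\end{equation}
In these coordinates the metric is smooth up to the future horizon, and the level sets of $t_*$ are spacelike. The nondegenerate energy is
\[
\cE[u](t_*)=\int_{\Sigma}\big(|Tu|^2+|\nabla_*u|^2\big)\,dV,
\]
where $\nabla_*$ is the Euclidean gradient at fixed $t_*$, with $\psi_*$ in place of $\psi$.

\begin{thm}\label{thm:hor}
Let $0<\nu\le\nu_0$. All solutions of $\Box_gu=0$ with data in $C_c^\infty(\overline\Sigma)$ on $\{t_*=0\}$ satisfy $\cE[u](t_*)\le C_\nu\,\cE[u](0)$ for $t_*\ge0$.
\end{thm}

By energy estimates on bounded time intervals, the statement does not change if $t_*$ is replaced by another regular stationary time function at bounded distance from it. Theorem~\ref{thm:hor} is the boundedness hypothesis of \cite[Corollary 1.3]{Ben}, which combines the upper bound of \cite{Mos} with Benomio's lower bound. That corollary therefore takes the following form.

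\begin{cor}
Let $\nu\le\nu_0$, and suppose that the ring belongs to the class for which quasimodes are constructed in \cite{Ben}. For compactly supported data, every bounded set $\cK$ and every $k\ge1$,
\[
\cE_{\cK}[u](t_*)\le C_{\nu,k,\cK}\,[\log(2+t_*)]^{-2k}\,\cE_{k+1}[u](0),
\]
where $\cE_\cK$ is the energy in $\cK$ and $\cE_{k+1}$ is the energy of order $k+1$. For a suitable $\cK$ this rate is sharp.
\end{cor}

\subsection{Strategy of proof}

We decompose in angular momentum, as do Donninger, Schlag and Soffer \cite{DSS}. They treat the inverse angular momentum as a semiclassical parameter and divide the energy axis according to the centrifugal barrier. Low energies contribute uniformly in the angular momentum, and only the trapped energies cost derivatives. On a ring the trapped energies are much worse than on Schwarzschild. However, boundedness requires decay only at superradiant energies, and for a thin ring these turn out to be low energies in the above sense.

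Two numbers indicate why this is so. Far from the ring, a superradiant wave is classically forbidden in $r_2<\sqrt2$, while the ring sits at $r_2=1$. Close to the ring, it behaves like a massive field on four-dimensional Schwarzschild whose squared energy is at most $1/2$ of its squared mass. A bound orbit would require a ratio of at least $8/9$.

The WKB analysis of \cite{DSS} is not available, since the equation does not separate. We use a positive commutator instead. In the far field it is a modification of the generator of dilations, of the type introduced by Morawetz and Ludwig \cite{ML}, see also \cite{DRrp}. The main point is that the zeroth order part of the multiplier is \emph{constant} throughout the barrier. Apart from two harmless terms at the ends, the positivity is then homogeneous in $m$, so that it holds for $m=1$ as well as for large $m$. It also holds at complex energies. No separate mode stability theorem is needed.

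The splitting \eqref{eq:split} is due to Dafermos and Rodnianski \cite{DRb}, who used it for small perturbations of Schwarzschild. That superradiant frequencies are not trapped is also central to \cite{DRSR}. In contrast to \cite{DRb}, superradiance is not weak here: as $\nu\to0$ the horizon moves at $1/\sqrt2$ times the speed of light. The operator formulation below is close to that of Georgescu, G\'erard and H\"afner \cite{GGH}, who work at fixed $m$.

\subsection{Angular momentum decomposition}

From now on $G=G(x)$, and
\[
D=1-\nu s,\qquad H=(s^2-1)D,\qquad \tilde F=1+\nu^2+2\nu x,\qquad \kappa=\frac{1-\nu}{2(1+\nu)} .
\]
One has $dV=\tau^{-4}dx\,ds\,d\phi\,d\psi$, and the volume form of $g$ is a constant multiple of $F(x)\,dt\,dV$. Inverting \eqref{eq:metric} and expanding in partial fractions gives $g^{-1}=(1-\nu)F(x)^{-1}\bg$, where
\begin{equation}\label{eq:bg}
\bg=\frac{\tau^2}{1-\nu}\Big[G\,\del_x^2+H\,\del_s^2+\frac{\tilde F}{G}\,\del_\phi^2+\cP\,\Phi^2-2\cM\,T\Phi-\cT\,T^2\Big]
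\end{equation}
and
\begin{gather*}
\cP=\frac{D}{s^2-1}-\frac{\nu^2}{D},\qquad \cM=\frac{\nu}{s+1}+\frac{\nu^2}{D},\\
\cT=\kappa\Big(\frac{\tilde F}{\tau^2}+\frac{2\nu}{\tau}\Big)+\frac{2\nu^2}{(1+\nu)(s+1)}+\frac{\nu^2}{D}.
\end{gather*}
These coefficients satisfy
\begin{equation}\label{eq:ids}
\cT-\cM=\kappa\Big(\frac{\tilde F}{\tau^2}+\frac{2\nu(1-x)}{\tau(s+1)}\Big)>0,\qquad
\cP\cT+\cM^2=\frac{\kappa\tilde F^2}{\tau^2H}.
\end{equation}
Completing the square, we obtain
\[
\bg=\fa-nN^2,\qquad N=T+W\Phi,\qquad W=\frac{\cM}{\cT}\in(0,1),\qquad n=\frac{\tau^2\cT}{1-\nu},
\]
with a smooth positive definite cometric $\fa$ on $\Sigma$. Up to a constant factor,
\begin{equation}\label{eq:E}
E[u]=\int_\Sigma\fe\,dV,\qquad \fe=n|Nu|^2+\fa(du).
\end{equation}

Let $\cH=L^2(\Sigma,n\,dV)$ and $L=-n^{-1}\operatorname{div}\fa\nabla$. The metric $n\fa^{-1}$ is complete, since the horizon lies at distance comparable to $\int ds/D=\infty$. Hence $L\ge0$ is essentially self-adjoint on $C_c^\infty(\Sigma)$, see \cite{Che}, and compactly supported data remain compactly supported in $\Sigma$. The wave equation reads
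\begin{equation}\label{eq:wave}
N^2u+Lu=0.
\end{equation}
The energy is the sum of the energies of the $u_m$. For $m=0$ it is conserved, and complex conjugation changes the sign of $m$. We therefore assume, until Section~\ref{sec:proof}, that
\[
\Phi u=imu,\qquad m\ge1 .
\]
Then $N=\del_t+imW$, and the ansatz $u=e^{-i\omega t}v$ leads to the operator
\[
P(\omega)=L-(\omega-mW)^2 .
\]

\subsection{Notations}

Let $\rho^2=r_1^2+r_2^2=(s-x)/\tau$ and $\la\rho\ra^2=1+\rho^2=2s/\tau$. We write $\snabla$ for the part of $\nabla$ tangent to the spheres $\rho=\mathrm{const}$. Unlabelled norms and inner products are those of $\cH$. The constants $c,C>0$ and those in $O(\cdot)$ are independent of $\nu$ in Section~\ref{sec:low}. The constants in $\les$ and $\simeq$ may depend on $\nu$. No constant depends on $m$ unless this is stated. The formulas above show that $n\simeq D^{-1}$, $\fa^{\psi\psi}\simeq r_2^{-2}$ and $r_2W\les1$. Consequently
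\begin{equation}\label{eq:hardy0}
\la\rho\ra^{-2}|u|^2\les\fa(du),\qquad |Tu|^2\les\fe .
\end{equation}

\section{Low lying energies and a positive commutator}\label{sec:low}

This is the only section that uses the smallness of $\nu$. Let
\[
\DD=\big\{\zeta\in\mathbb C:\ |\zeta-\tfrac12|\le\tfrac12+4d\big\}.
\]
For $\zeta\in\DD$ one has
\begin{equation}\label{eq:disc}
|\zeta|\le1.01,\qquad |2-\zeta|\ge0.99,\qquad \theta:=\frac{2|1-\zeta|^2}{|2-\zeta|^2}\le\frac35 .
\end{equation}
For the last bound, note that $\xi=1-\zeta$ also lies in $\DD$. Thus $\Re\xi\ge|\xi|^2-0.0101$, so that $|1+\xi|^2\ge0.97+3|\xi|^2$, while $|\xi|^2\le1.03$.

By a \emph{low mode} we mean a function $u=e^{-im\zeta t}v$ with $\zeta\in\DD$, $v\in C_c^\infty(\Sigma)$ and $\Phi v=imv$. It need not solve any equation. Densities associated with a low mode are evaluated at $t=0$.

We shall choose a large constant $s_0\ge102$ and then small constants $\eta$, $\delta$, $\nu_0$, in this order. Put $\rho_1=1.02$. Since $\rho^2\le(s+1)/(s-1)$, the region $s\ge s_0/2$ is contained in $\rho<\rho_1$.

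\subsection{The multiplier identity}

Let $Z$ be a real Lipschitz vector field and $q$ a real $C^1$ function, both invariant under $T$ and $\Phi$. Suppose that $u$ is smooth, with spatial support in a compact set locally in $t$. Integration by parts gives
\begin{equation}\label{eq:mult}
2\Re\la N^2u+Lu,\,Zu+qu\ra=\frac{d}{dt}\int_\Sigma e_{Z,q}\,dV+\int_\Sigma B_{Z,q}\,dV,
\end{equation}
where, with $\bg(du)=\bg^{\alpha\beta}\del_\alpha u\,\del_\beta\bar u$,
\begin{align*}
e_{Z,q}&=Z^t\,\bg(du)-2\Re\big(\bg^{t\beta}\del_\beta u\;\overline{(Zu+qu)}\big),\\
B_{Z,q}&=-(\Lie_Z\bg)(du)+(2q-\operatorname{div}Z)\,\bg(du)+2\Re\big(\bg(du,dq)\,\bar u\big).
\end{align*}
The divergence is taken with respect to $dt\,dV$. Both densities are linear in $\bg$ and in $(Z,q)$. Since $\bg^{t\beta}\del_\beta u=-nNu$ and $\Phi u=imu$,
\begin{equation}\label{eq:eq}
e_{Z,q}=e_{Z,0}+\del_t(nq|u|^2).
\end{equation}

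\subsection{The far field}

In the region $s\le s_0$ we compare $\bg$ with the flat cometric
\[
\bg_0=\sum_{j=1}^4\del_j^2-n_\infty T^2,\qquad n_\infty=\frac{(1-\nu)^2}{2(1+\nu)}\le\frac12 .
\]

\begin{lemma}\label{lem:flat}
Let $\Gamma=\rho\del_\rho$ and $\nu\le1/(2s_0)$. On $s\le s_0$, the Cartesian components of $\bg'=\bg-\bg_0$ satisfy
\[
|\bg'|+|\Lie_\Gamma\bg'|\le C(s_0)\,\nu\la\rho\ra^{-2}.
\]
\end{lemma}

\begin{proof}
Use the Euclidean orthonormal frame
\[
e_1=\tau\sqrt{1-x^2}\,\del_x,\quad e_2=\tau\sqrt{s^2-1}\,\del_s,\quad e_3=r_1^{-1}\del_\phi,\quad e_4=r_2^{-1}\del_\psi .
\]
By \eqref{eq:bg}, the coefficients of $e_1^2,\dots,e_4^2$ in $\bg$ are
\[
\frac{1+\nu x}{1-\nu},\qquad\frac{D}{1-\nu},\qquad\frac{\tilde F}{(1-\nu)(1+\nu x)},\qquad\frac{1+\nu^2-2\nu s}{(1-\nu)D}.
\]
Each differs from $1$ by $\nu(1+x)$ or $\nu(s-1)$ times a function of $(x,s)$ with bounded derivatives. The difference $n-n_\infty$ is a sum of terms of this kind. The coefficient of $-2Te_4$ is $\tau\sqrt{s^2-1}\,\cM/(1-\nu)$. All these quantities are $O(\nu\tau)$, and $\tau\le2s_0\la\rho\ra^{-2}$.

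In the coordinates $(x,s)$ one has $\Gamma=-(1-x^2)s\,\del_x+(s^2-1)x\,\del_s$. Thus $\Gamma$ maps each of $1+x$, $s-1$ and $\tau$ to a bounded multiple of itself, and it preserves the bounds just obtained. Finally $[\Gamma,e_j]=-e_j$ for $j=3,4$. Setting $x=\cos\alpha$ and $s=\cosh\sigma$ gives
\[
e_1=-\tau\del_\alpha,\qquad e_2=\tau\del_\sigma,\qquad \Gamma=\sin\alpha\cosh\sigma\,\del_\alpha+\cos\alpha\sinh\sigma\,\del_\sigma .
\]
Hence $[\Gamma,e_1]$ and $[\Gamma,e_2]$ are bounded combinations of $e_1$ and $e_2$.
\end{proof}

Let $z=\rho_1^2/\rho^2$ and define
\[
f_0=\rho(1-z)_+,\qquad \vartheta_1=1-\big((1-10/\rho)_+\big)^2,\qquad f=\vartheta_1f_0 .
\]
The function $f$ is bounded and vanishes for $\rho\le\rho_1$. The far field multiplier is
\[
Z_1=f\,(\del_\rho+\sqrt{n_\infty}\,T),\qquad q=\tfrac32\vartheta_1 .
\]

\begin{prop}\label{prop:far}
If $\nu$ is small depending on $s_0$, then every low mode satisfies
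\[
\int_{s\le s_0}B_{Z_1,q}\,dV\ge c\int_{s\le s_0}\vartheta_1\la\rho\ra^{-2}\big(|\nabla v|^2+m^2|v|^2\big)\,dV .
\]
Moreover, $e_{Z_1,0}\ge-C(s_0)\,\nu\,\fe$ for every function $u$.
\end{prop}

\begin{proof}
Let $p=\sqrt{n_\infty}\,Tu$ and $\ell=u_\rho+p$. For a low mode we have $m|v|\le\rho|\snabla v|$. Together with \eqref{eq:disc} this gives
\begin{equation}\label{eq:centrif}
|p|\le m|v|,\qquad z|p|^2\le\gamma|\snabla v|^2,\qquad \gamma:=0.54 .
\end{equation}

We first compute with $\bg_0$ in place of $\bg$, which yields
\begin{multline*}
B^0=\Big(2q-f'-\frac{3f}{\rho}\Big)\big(|\nabla u|^2-|p|^2\big)+2f'|u_\rho|^2+\frac{2f}{\rho}|\snabla u|^2\\
+2f'\Re(u_\rho\bar p)+2q'\Re(u_\rho\bar u).
\end{multline*}
For $\rho<\rho_1$ one has $z>1$, and $B^0=3(|\nabla v|^2-|p|^2)\ge3(1-\gamma)|\nabla v|^2$. For $\rho>\rho_1$ we insert $f_0'=1+z$, $f_0/\rho=1-z$ and $u_\rho=\ell-p$ to find
\begin{multline}\label{eq:B0}
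B^0=\vartheta_1\Big[(1+4z)|\ell|^2-6z\Re(\ell\bar p)+|\snabla v|^2\Big]\\
+\vartheta_1'f_0\big(|\ell|^2-|\snabla v|^2\big)+3\vartheta_1'\Re(v_\rho\bar v).
\end{multline}
By \eqref{eq:centrif}, the cross term in the bracket is at most $6\sqrt{\gamma z}\,|\ell||\snabla v|$ in absolute value. Since
\[
1+4z-9\gamma z\ge0.14\qquad\text{for }0\le z\le1,
\]
the bracket is at least $c(|\ell|^2+|\snabla v|^2)$. This settles $\rho_1<\rho<10$, where $\vartheta_1=1$.

For $\rho>10$ one has $\vartheta_1'\le0$ and $\vartheta_1+\rho\vartheta_1'=100\rho^{-2}$. Also
\[
6\vartheta_1\sqrt{\gamma z}\,|\ell||\snabla v|\le\tfrac12\vartheta_1|\snabla v|^2+11\rho^{-2}|\ell|^2 .
\]
Thus the terms of \eqref{eq:B0} other than the last add up to at least $89\rho^{-2}|\ell|^2+\frac12\vartheta_1|\snabla v|^2$. The last term has a nonnegative integral. Indeed, $\vartheta_1$ is $C^1$ and its Euclidean Laplacian equals $-20\rho^{-3}$ for $\rho>10$.

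Using $|v_\rho|\le|\ell|+m|v|$ and $m|v|\le\rho|\snabla v|$, we obtain the asserted lower bound for $\int B^0$, with an absolute constant $c$.

Now write $Z_1=(f/\rho)\Gamma+\sqrt{n_\infty}fT$ and note that $f/\rho+|f'|+q+\rho|q'|\le C\vartheta_1$. By Lemma~\ref{lem:flat}, the contribution of $\bg'$ to $B_{Z_1,q}$ is at most
\[
C(s_0)\,\nu\,\vartheta_1\la\rho\ra^{-2}\big(|\nabla v|^2+m^2|v|^2\big).
\]
It can be absorbed for small $\nu$.

Finally, the flat part of $e_{Z_1,0}$ equals $\sqrt{n_\infty}f(|\ell|^2+|\snabla u|^2)\ge0$. The remainder is bounded by $C(s_0)\nu\fe$, again by Lemma~\ref{lem:flat}.
\end{proof}

\subsection{Near the event horizon}

In the region $s\ge s_0$ we use the variable $r=1/(\nu s)$, which ranges over $1<r\le r_0:=1/(\nu s_0)$. Then $D=1-1/r$. Primes now denote $r$-derivatives. Put
\begin{gather*}
J=(1+\nu rx)^{-2},\qquad d\varsigma=\frac{\nu}{1-\nu}\,dx\,d\phi\,d\psi,\\
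\fs(v)=G|v_x|^2+\frac{\tilde F}{G}|v_\phi|^2,\qquad \mu^2=\tfrac12\nu^2m^2|2-\zeta|^2 .
\end{gather*}

\begin{lemma}\label{lem:near}
For a low mode, on $s\ge s_0$,
\[
\bg(du)\,dV=J\Big[(1-s^{-2})r^2D|v_r|^2+\fs(v)+\mu^2r^2\Big(1-\frac\theta D+\cR\Big)|v|^2\Big]dr\,d\varsigma .
\]
Here $\cR=O(1/s)$, and $\cR'=O(\nu)$ for $r\le10$.
\end{lemma}

\begin{proof}
Since $|ds|=\nu s^2dr$, only the last term needs comment. By \eqref{eq:bg} it equals $m^2\mathcal V|v|^2$, where $\mathcal V=\cP+2\cM\Re\zeta-\cT|\zeta|^2$. Using $\nu s=1/r$ and $(r^2D)^{-1}=D^{-1}-1-r^{-1}$, we find
\begin{multline*}
s^2\mathcal V+\frac{|1-\zeta|^2}{D}=\frac{1-r^{-1}}{1-s^{-2}}+\frac{2\Re\zeta}{r(1+s^{-1})}+|1-\zeta|^2\Big(1+\frac1r\Big)\\
-|\zeta|^2\Big[\frac{\kappa\tilde F}{(1+x/s)^2}+\frac{2\kappa}{r(1+x/s)}+\frac{2\nu}{r(1+\nu)(1+s^{-1})}\Big].
\end{multline*}
The right-hand side is a smooth function of $(\nu,s^{-1},r^{-1},x,\zeta)$. At $\nu=s^{-1}=0$ it equals $\frac12|2-\zeta|^2$. As $\nu<s^{-1}=\nu r$, the lemma follows.
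\end{proof}

For $0<\eta\le1/100$ define
\[
b_0=\tfrac12(10-r)_+,\qquad \vartheta_2=1-\big((1-D/\eta)_+\big)^2,\qquad b=3\vartheta_2b_0 .
\]
The multiplier near the horizon is
\[
Z_2=-b\,\del_r,\qquad q=\tfrac32\vartheta_2 .
\]

\begin{prop}\label{prop:near}
Let $s_0$ be large and $\eta$ small, and let $\nu$ be small depending on both. With $w_\eta=\min(1,D/\eta)$, every low mode satisfies
\begin{equation}\label{eq:near}
\int_{s\ge s_0}B_{Z_2,q}\,dV\ge c\iint\Big(w_\eta^2r^2|v_r|^2+\fs(v)+\mu^2r^2|v|^2\Big)dr\,d\varsigma .
\end{equation}
Moreover, $|e_{Z_2,0}|\le C\nu\eta^{-1}\fe$ for every function $u$.
\end{prop}

\begin{proof}
Write $\bg(du)\,dV=(c_0|u_r|^2+Q)\,dr\,d\varsigma$, where $Q$ is a Hermitian form in the remaining derivatives. Then
\begin{multline}\label{eq:Brad}
B_{Z_2,q}\,dV=\Big[(2qc_0-b'c_0+bc_0')|u_r|^2+2qQ+(bQ)'\\
+2c_0q'\Re(u_r\bar u)\Big]dr\,d\varsigma ,
\end{multline}
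where the prime in $(bQ)'$ acts only on the coefficients.

For $r>10$ we have $B_{Z_2,q}=3\bg(du)$ and $1-\theta/D\ge\frac13$. If $s_0$ is large, Lemma~\ref{lem:near} gives the desired bound there pointwise.

Let $r<10$, so that $b_0'=-\frac12$, and abbreviate $\vartheta=\vartheta_2$. After division by $3J$, the coefficients in \eqref{eq:Brad} of $(1-s^{-2})r^2D|v_r|^2$, of $\fs(v)$ and of $\mu^2r^2|v|^2$ are
\begin{align*}
\Pi_1&=\vartheta\Big(\frac32+\frac{2b_0}{r}+O(\nu)\Big)+b_0\Big(\frac{\vartheta D'}{D}-\vartheta'\Big),\\
\Pi_2&=\vartheta\Big(\frac12+O(\nu)\Big)+b_0\vartheta',\\
\Pi_3&=\Pi+O(\nu/\eta),\qquad
\Pi:=\Big(\vartheta\,\frac{20-r}{2r}+b_0\vartheta'\Big)\Big(1-\frac\theta D\Big)+\frac{\theta\vartheta b_0D'}{D^2}.
\end{align*}
The error in $\Pi_3$ was estimated using $\vartheta/D\le2/\eta$ and $\vartheta'\le2/\eta$.

Suppose first that $D\ge\eta$, so that $\vartheta=1$. Then $D\Pi_1\ge c$ and $\Pi_2\ge c$. The function $\Pi$ is affine in $\theta$, and $\Pi\ge\frac12$ at $\theta=0$. At $\theta=\frac35$,
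\[
2(r-1)^2\,\Pi=(20-r)(r-1)\big(D-\tfrac35\big)+\tfrac35(10-r).
\]
The right-hand side is positive for $\frac52\le r\le10$. For $1\le r\le\frac52$ one has
\[
(r-1)\big(\tfrac35-D\big)=\tfrac75-\tfrac1r-\tfrac{2r}5\le0.14,
\]
so the right-hand side is at least $4.5-19\cdot0.14>0$. Hence $\Pi\ge c$ for all $0\le\theta\le\frac35$.

Suppose next that $D\le\eta$. Then
\[
\frac{\vartheta D'}{D}-\vartheta'=\frac{DD'}{\eta^2},\qquad \vartheta+\vartheta'\ge1,\qquad b_0D'\ge4 .
\]
It follows that $D\Pi_1\ge cD^2/\eta^2$ and $\Pi_2\ge c$. Furthermore
\[
\Pi=\vartheta\,\frac{20-r}{2r}+b_0\vartheta'+\frac\theta D\Big[\frac{b_0D'D}{\eta^2}-\vartheta\,\frac{20-r}{2r}\Big]\ge c,
\]
because the bracket is at least $4D\eta^{-2}-19D\eta^{-1}\ge0$.

The last term in \eqref{eq:Brad} is supported in $D\le\eta$, where it is bounded by $Cw_\eta|v_r||v|$. By Young's inequality, \eqref{eq:near} therefore holds up to an error
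\[
-C\iint_{D\le\eta}|v|^2\,dr\,d\varsigma,
\]
with $c$ and $C$ independent of $\eta$. This error can be absorbed for small $\eta$ once we show that, for fixed $(x,\phi,\psi)$,
\begin{equation}\label{eq:hardy}
\int_{D\le\eta}|v|^2dr\le C\eta\,A,\qquad A:=\int_1^{r_0}\big(w_\eta^2|v_r|^2+\mu^2|v|^2\big)r^2dr .
\end{equation}
Let $r_\eta=1/(1-\eta)$. Hardy's inequality gives
\[
\int_1^{r_\eta}|v-v(r_\eta)|^2dr\le4\int_1^{r_\eta}(r-1)^2|v_r|^2dr\le C\eta^2A .
\]
For $r\in[r_0/2,r_0]$, Cauchy--Schwarz gives $|v(r_\eta)|^2\le2|v(r)|^2+2A$. Since $\mu\ge\nu/2$, the mean of $|v|^2$ over this interval is at most $Cr_0^{-3}\nu^{-2}A=C\nu s_0^3A$. For $\nu\le s_0^{-3}$ we conclude that $|v(r_\eta)|^2\le CA$, which proves \eqref{eq:hardy}.

Finally, $e_{Z_2,0}=-2nb\Re(Nu\,\bar u_r)$. On $r\le10$ one has $\cT\le C\nu^2/D$, and so $n/\fa^{rr}\le C\nu^2D^{-2}$. Since $b\le CD/\eta$, the bound on $e_{Z_2,0}$ follows.
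\end{proof}

\subsection{The estimate on the whole exterior}

Let $0\le\chi(s)\le1$ be smooth, equal to $0$ for $s\le s_0/2$ and to $1$ for $s\ge s_0$. Put $Y=T+\chi\Phi$ and $\cK_0=\{s_0/2\le s\le s_0\}$. Then
\begin{equation}\label{eq:Y}
e_{Y,0}=\fe+2n(\chi-W)\Re(Nu\,\Phi\bar u),\qquad B_{Y,0}=2\Re\big(\fa(du,d\chi)\,\Phi\bar u\big).
\end{equation}
In particular, $B_{Y,0}$ is supported in the compact set $\cK_0$, and $|B_{Y,0}|\le C(s_0)|\nabla u|^2$.

\begin{lemma}\label{lem:Y}
If $s_0$ is large and $\nu$ is small depending on $s_0$, then $\frac16\fe\le e_{Y,0}\le2\fe$.
\end{lemma}

\begin{proof}
It suffices to show that $n(\chi-W)^2\le\frac23\fa^{\psi\psi}$. For $s\ge s_0$, \eqref{eq:ids} gives
\[
\frac{n(1-W)^2}{\fa^{\psi\psi}}=\frac{(\cT-\cM)^2}{\cP\cT+\cM^2}=\frac D2\big(1+O(1/s)\big).
\]
For $s\le s_0$, Lemma~\ref{lem:flat} shows that the quotient is $n_\infty\chi^2r_2^2$ up to an error of size $C(s_0)\nu$. On the support of $\chi$ one has $n_\infty r_2^2\le0.53$.
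\end{proof}

We now combine the three multipliers:
\[
Z=\delta Y+Z_1+Z_2,\qquad q=\tfrac32\vartheta_1\vartheta_2,\qquad e=e_{Z,q},\qquad B=B_{Z,q}.
\]
Note that $Z_1=0$ and $\vartheta_1=1$ for $s\ge s_0$, whereas $Z_2=0$ and $\vartheta_2=1$ for $s\le s_0$.

\begin{prop}\label{prop:main}
There are $\delta,\nu_0>0$ such that the following holds for $0<\nu\le\nu_0$.
\begin{enumerate}
\item[(i)] $e_{Z,0}\ge c\,\fe$.
\item[(ii)] For every compact $\cK\subset\Sigma$ and every low mode,
\[
\int_\Sigma B\,dV\gtrsim_{\cK}\int_\cK|\nabla v|^2dV.
\]
\item[(iii)] $\|Zu+qu\|^2+\int_\Sigma(|e|+|B|)\,dV\les E[u]$.
\item[(iv)] The terms of $B$ that contain $Tu$ are of the form $a_0|Tu|^2+2\Re(Tu\,\overline{\Lambda u})$. Here $\Lambda$ is a spatial vector field, $|a_0|\les\la\rho\ra^{-2}$, and $|\Lambda u|\les\la\rho\ra^{-2}\fa(du)^{1/2}$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $s_0$ and $\eta$ as in Proposition~\ref{prop:near} and Lemma~\ref{lem:Y}. Choose $\delta$ so small that $\delta B_{Y,0}$ is absorbed by the lower bound in Proposition~\ref{prop:far}. Adding Proposition~\ref{prop:near} then gives (ii). The pointwise bounds in the same two propositions and Lemma~\ref{lem:Y} give
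\[
e_{Z,0}\ge\big(\delta/6-C(s_0)\nu-C\nu/\eta\big)\fe,
\]
so (i) holds if $\nu_0$ is small.

For (iii) and (iv) only the two ends need attention. At infinity, $f$ is bounded and $q=O(\rho^{-1})$. The coefficients of the terms of $B^0$ that contain $p$ are $2f'$ and $f'+3f/\rho-2q$, and both are $O(\rho^{-2})$. The contribution of $\bg'$ is smaller still.

At the horizon, the only singular term of $Q$ is $-\nu^2JD^{-1}|(T+\Phi)u|^2$. The functions $q/D$ and $b/D$ are smooth up to $r=1$. Hence $2qQ+(bQ)'$ has bounded coefficients, and the other terms of \eqref{eq:Brad} carry a factor $D$. These facts, together with \eqref{eq:hardy0} and \eqref{eq:Y}, give (iii) and (iv).
\end{proof}

From now on $\nu\le\nu_0$ is fixed. Since $C_c^\infty(\Sigma)$ is a core for $L$, part (iii) allows us to extend part (ii) to all $v$ in the domain $\mathcal D(L)$ with $\Phi v=imv$. In the same way, \eqref{eq:mult} extends to $u\in C^2(\R;\mathcal D(L))$, both for $(Z,q)$ and for $(Y,0)$. For solutions of \eqref{eq:wave}, the identity for $Y$ and Lemma~\ref{lem:Y} give
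\begin{equation}\label{eq:shell}
E[u](t)\les E[u](0)+\int_0^t\int_{\cK_0}|\nabla u|^2\,dV\,dt',\qquad t\ge0 .
\end{equation}
Gronwall's inequality, applied in both time directions, shows that $E$ grows at most exponentially and that
\begin{equation}\label{eq:local}
E[u](t)\simeq E[u](t')\qquad\text{for } |t-t'|\le1 .
\end{equation}

\section{Complex energies and growth in time}

Before we can use \eqref{eq:split}, we have to exclude exponential growth. Put
\[
E_\omega(v)=\|(\omega-mW)v\|^2+\la Lv,v\ra,\qquad V=m(W-\tfrac12).
\]
Note that $|V|\le m/2$.

\begin{prop}\label{prop:res}
If $\eps=\Im\omega>0$, then $P(\omega):\mathcal D(L)\to\cH$ is invertible on the functions of angular momentum $m$, and
\begin{equation}\label{eq:res}
\eps^2\|v\|+\eps\,E_\omega(v)^{1/2}\les\|P(\omega)v\| .
\end{equation}
\end{prop}

\begin{proof}
Since $\eps\|v\|\le E_\omega(v)^{1/2}$, it is enough to bound the second term in \eqref{eq:res}. Suppose first that $\omega\in m\DD$, and apply \eqref{eq:mult} to $u=e^{-i\omega t}v$. The time derivative of each density is $2\eps$ times that density. By \eqref{eq:eq} and Proposition~\ref{prop:main}(i)--(iii),
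\[
\eps E_\omega(v)\les2\eps\int e\,dV+\int B\,dV\les\|P(\omega)v\|\,E_\omega(v)^{1/2}.
\]

If $\omega\notin m\DD$, we argue as in Howard's semicircle theorem \cite{How}. With $\sigma=\omega-m/2$,
\[
-\Im\big(\bar\sigma\la P(\omega)v,v\ra\big)=\eps\Big(\la Lv,v\ra+|\sigma|^2\|v\|^2-\|Vv\|^2\Big).
\]
As $|\sigma|\ge m(\frac12+4d)$, the right-hand side is $\gtrsim\eps(\la Lv,v\ra+|\sigma|^2\|v\|^2)$. Since $|\omega-mW|\le2|\sigma|$, this proves \eqref{eq:res}.

For $\omega=m/2+i\eps$ with $\eps$ large, $P(\omega)=L+\eps^2+2i\eps V-V^2$ is invertible by a Neumann series. By \eqref{eq:res}, the set where $P(\omega)$ is invertible is both open and closed in the upper half plane.
\end{proof}

We call a solution $u\in C^\infty(\R;\mathcal D(L))$ of \eqref{eq:wave} \emph{tempered} if $u$ and all its time derivatives grow at most polynomially in $\mathcal D(L)$. We shall use the reflection
\begin{equation}\label{eq:refl}
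u(t,\psi)\mapsto\bar u(-t,-\psi),
\end{equation}
which preserves \eqref{eq:wave}, the number $m$ and the time frequencies, and reverses the direction of time.

\begin{cor}\label{cor:temp}
A solution of angular momentum $m$ with data in $C_c^\infty(\Sigma)$ is tempered, and $E[u](t)\le C(m,u)\la t\ra^2$.
\end{cor}

\begin{proof}
Let $\chi_1(t)$ be smooth, equal to $0$ for $t\le0$ and to $1$ for $t\ge1$. Put $U=\chi_1u$. Then $S=N^2U+LU$ belongs to $C_c^\infty(\R\times\Sigma)$. For large $\Im\omega$, the transform $\hat U(\omega)=\int e^{i\omega t}U\,dt$ equals $P(\omega)^{-1}\hat S(\omega)$.

By Proposition~\ref{prop:res} this expression is holomorphic in the whole upper half plane. The function $\hat S$ decays rapidly in $\Re\omega$. We may therefore move the contour in the inversion formula to $\Im\omega=1/t$. For $t\ge1$, \eqref{eq:res} then gives $E[u](t)^{1/2}\le C(m,u)\,t$ and $\|u(t)\|\le C(m,u)\,t^2$.

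Negative times follow from \eqref{eq:refl}. The same argument applies to each $T^ju$, and $Lu=-N^2u$.
\end{proof}

\section{Uniform bounds for the two energy ranges}

For a tempered solution put
\[
I[u]=\int_\R\la t\ra^{-4}E[u](t)\,dt .
\]
The \emph{spectrum} of $u$ is the support of its Fourier transform in $t$, with the convention that $e^{-i\omega t}$ has spectrum $\{\omega\}$. We need time weights which hardly enlarge the spectrum. They are built from a fixed even Schwartz function $k\ge0$ with $\int k=1$ and spectrum in $[-d/2,d/2]$.

\subsection{Superradiant energies}

\begin{prop}\label{prop:flat}
Let $u$ be a tempered solution with spectrum in $m[-3d,1+3d]$. Then, for every compact $\cK\subset\Sigma$,
\[
\sup_{t\ge0}E[u](t)+\int_0^\infty\int_\cK|\nabla u|^2\,dV\,dt\les_\cK I[u].
\]
\end{prop}

\begin{proof}
For $0<\eps\le d/2$ let $w=k*(\mathbf 1_{t>0}\,e^{-\eps t})$. This is a Schwartz function with spectrum in $[-d/2,d/2]$. It satisfies $0\le w\le1$ and $w'=k-\eps w$. Put $v=wu$. If $\alpha$ lies in the spectrum of $v$, then $\alpha+i\eps\in m\DD$.

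Let $\tilde B$ be the density $B$ evaluated on $v$, with $Tv$ replaced by $(T+\eps)v$. The symbol of $T+\eps$ is $-i(\alpha+i\eps)$. Plancherel's theorem and Proposition~\ref{prop:main}(ii) therefore give
\[
\int_\R w^2\int_\cK|\nabla u|^2\,dV\,dt\les_\cK\iint\tilde B\,dV\,dt .
\]
Now $(T+\eps)v=wTu+ku$. Write $B$ and $e$ for the densities of $u$ itself. By Proposition~\ref{prop:main}(iv) and \eqref{eq:hardy0},
\[
|\tilde B-w^2B|\les k\,\fe .
\]
Since $u$ is a solution, \eqref{eq:mult} yields
\[
\iint w^2B\,dV\,dt=2\iint kw\,e\,dV\,dt-2\eps\iint w^2e\,dV\,dt .
\]
The first term on the right is $\les I[u]$ by Proposition~\ref{prop:main}(iii). By \eqref{eq:eq} and Proposition~\ref{prop:main}(i), the second is at most
\[
-2\eps\iint w^2\,\del_t(nq|u|^2)\,dV\,dt\le4\eps\iint kw\,nq|u|^2\,dV\,dt .
\]
This tends to $0$ with $\eps$, because $q$ is bounded and $u$ is tempered.

As $\eps\to0$, the weight $w(t)$ increases to $\int_{-\infty}^tk$, which is at least $\frac12$ for $t\ge0$. This proves the integrated estimate. The energy bound follows from the case $\cK=\cK_0$, together with \eqref{eq:shell} and \eqref{eq:local}.
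\end{proof}

\subsection{The remaining energies}

The next argument uses no information on trapping.

\begin{prop}\label{prop:sharp}
Let $u$ be a tempered solution whose spectrum does not meet $m(-2d,1+2d)$. Then $\sup_{t\in\R}E[u](t)\les I[u]$.
\end{prop}

\begin{proof}
Let $X=T+\frac12\Phi$, so that $N=X+iV$. Equation \eqref{eq:wave} conserves the quantity
\[
\mathcal Q=\|Xu\|^2+\la Lu,u\ra-\|Vu\|^2 .
\]
Let $w=k*e^{-d|\cdot|/2}$. This is a positive Schwartz function with spectrum in $[-d/2,d/2]$. Since $k\ge0$, it satisfies $|w'|\le\frac d2w$.

Fix $t_0\in\R$ and put $w_0(t)=w(t-t_0)$. The spectrum of $w_0u$ does not meet $m(-\frac32d,1+\frac32d)$. Recall that $0<W<1$. Plancherel's theorem gives, in the norm of $L^2(\R;\cH)$,
\[
\|X(w_0u)\|\ge m\big(\tfrac12+\tfrac32d\big)\|w_0u\|,\qquad\|N(w_0u)\|\ge\tfrac32dm\|w_0u\| .
\]
The bound on $w'$ and $m\ge1$ then imply
\[
\|w_0Xu\|\ge m\big(\tfrac12+d\big)\|w_0u\|,\qquad\|w_0Nu\|\ge dm\|w_0u\| .
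\]
Since $|V|\le m/2$, we conclude that $\|w_0Xu\|^2-\|w_0Vu\|^2\simeq\|w_0Xu\|^2\simeq\|w_0Nu\|^2$. Hence
\[
\mathcal Q\int w^2\,dt\simeq\int w_0^2\,E[u]\,dt ,
\]
uniformly in $t_0$. The left-hand side does not depend on $t_0$. By \eqref{eq:local},
\[
E[u](t_0)\les\int w_0^2\,E[u]\,dt\simeq\int w^2E[u]\,dt\les I[u].\qedhere
\]
\end{proof}

\section{The proofs of Theorems~\ref{thm:main}, \ref{thm:iled} and \ref{thm:hor}}\label{sec:proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:iled}]
Let $u$ have angular momentum $m\ge1$ and data in $C_c^\infty(\Sigma)$. By Corollary~\ref{cor:temp}, $u$ is tempered and $I[u]<\infty$. The function $u^\flat$ is the convolution of $u$ with $m\check\beta(mt)$, where $\check\beta$ is a fixed Schwartz function. Thus $u^\flat$ and $u^\sharp$ are tempered solutions. The integrals $\int m|\check\beta(mt)|\la t\ra^2dt$ are bounded for $m\ge1$. Hence Minkowski's inequality, together with $\la t\ra^{-2}\le2\la t'\ra^2\la t-t'\ra^{-2}$, gives
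\[
I[u^\flat]+I[u^\sharp]\les I[u].
\]
Propositions~\ref{prop:flat} and \ref{prop:sharp} and the reflection \eqref{eq:refl} now show that
\[
E_{\max}:=\sup_{t\in\R}E[u](t)\les I[u]<\infty .
\]
By \eqref{eq:local}, for every $t_1\ge1$,
\[
I[u]\le C(\nu,t_1)\,E[u](0)+t_1^{-3}E_{\max}.
\]
We choose $t_1$ large, independently of $m$, and absorb the last term. This gives $E_{\max}\les E[u](0)$.

Summing over $m$ proves the upper bound in Theorem~\ref{thm:main}. The lower bound follows by exchanging the times $0$ and $t$.

We have also shown that $I[u^\flat]\les E[u](0)$. Proposition~\ref{prop:flat} and \eqref{eq:refl} therefore bound $\nabla u^\flat$ in $L^2(\R\times\cK)$. In the same space, $\|Tu^\flat\|\le2\|\Phi u^\flat\|$ by Plancherel's theorem. Summing over $m$ proves Theorem~\ref{thm:iled}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hor}]
We first check the properties of the coordinates \eqref{eq:star}. Put $K=T+\Phi$. The terms of \eqref{eq:bg} which involve $\del_s$ or are singular at the horizon are $H\del_s^2-\nu^2D^{-1}K^2$. Where $\chi_*=1$, they become
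\[
H\del_s^2-2\nu\sqrt{s^2-1}\,\del_sK ,
\]
which is smooth. Moreover $Hh'^2\le\nu^2/D<\cT$, so the level sets of $t_*$ are spacelike. We also have $h\le0$ and $D\les e^{ch}$ for some $c>0$.

\smallskip
\emph{Step 1: away from the horizon.} The energy estimate on a bounded time interval gives $\cE[u](t_*)\les\cE[u](0)$ for $0\le t_*\le1$. By Hardy's inequality in $\R^4$, $\cE$ also controls the $L^2$ norm of $u$ on bounded sets.

Choose $\chi_2\in C_c^\infty(\R^4)$ equal to $1$ near the bounded set $\{s\ge2\}$. With $\chi_1$ as in Corollary~\ref{cor:temp}, define on $t\ge0$
\[
U=\big(1-\chi_2+\chi_2\,\chi_1(t_*)\big)u ,
\]
extended by zero where $t_*<0$. Then $U=u$ for $t_*\ge1$. For each $t$, the function $U(t)$ has compact support in $\Sigma$. Its data at $t=0$ are supported in $s\le2$, where $t=t_*$, and so $E[U](0)\les\cE[u](0)$.

The function $S=n(N^2U+LU)$ equals $-(1-\nu)^{-1}F(x)\Box_gU$. It is supported in $\{0\le t_*\le1\}\cap\operatorname{supp}\chi_2$, and
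\[
\iint|S|^2\,dV\,dt\les\cE[u](0).
\]
On the support of $S$ one has $h\le1-t$, and hence $n^{-1}\les D\les e^{-ct}$. By Cauchy--Schwarz,
\[
\int_0^\infty\|n^{-1}S(t)\|\,dt\les\int_0^\infty e^{-ct/2}\Big(\int|S|^2dV\Big)^{1/2}dt\les\cE[u](0)^{1/2}.
\]
Duhamel's formula and Theorem~\ref{thm:main} give $\sup_{t\ge0}E[U](t)\les\cE[u](0)$.

For any $s_1<1/\nu$, the function $h$ is bounded on $s\le s_1$. Therefore, for $1\le t_1\le t_2$,
\begin{equation}\label{eq:away}
\int_{t_1}^{t_2}\int_{s\le s_1}\big(|Tu|^2+|\nabla_*u|^2\big)\,dV\,dt_*\les_{s_1}(t_2-t_1+1)\,\cE[u](0).
\end{equation}

\smallskip
\emph{Step 2: the red-shift.} We use the following result of Dafermos and Rodnianski \cite[Theorem 7.1]{DRl}. Consider a Killing horizon with generator $K$, compact cross-section and positive surface gravity. Then there is a $K$-invariant, future directed timelike vector field $R$ such that, in an invariant neighborhood of the horizon,
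\[
\mathbf T^{\alpha\beta}\nabla_\alpha R_\beta\ge c\,\mathbf T(R,R).
\]
Here $\mathbf T$ is the energy-momentum tensor of $u$, and $\nabla$ is the connection of $g$. The theorem applies because $H$ has a simple zero at $s=1/\nu$.

Extend $R$ to a $K$-invariant timelike field which equals $T$ for large $\rho$. Its energy $\cE_R$ on the level sets of $t_*$ is comparable to $\cE$, and its flux through the horizon is nonnegative. Outside the above neighborhood, the bulk term and the energy density are both controlled by \eqref{eq:away}. The energy identity for $R$ thus gives, with constants depending on $\nu$,
\[
\cE_R(t_2)+c\int_{t_1}^{t_2}\cE_R\,dt_*\le\cE_R(t_1)+C(t_2-t_1+1)\,\cE[u](0),\qquad1\le t_1\le t_2 .
\]
Take $t_2=t_1+2/c$. By the mean value theorem, there is a time in $[t_1,t_2]$ at which $\cE_R\le\frac12\cE_R(t_1)+C'\cE[u](0)$. Applying the inequality once more from that time on, we obtain
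\[
\cE_R(t_1+2/c)\le\tfrac12\cE_R(t_1)+C''\cE[u](0).
\]
Iteration shows that $\cE_R(t_*)\les\cE[u](0)$ for all $t_*\ge1$, and the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} L. Andersson, P. Blue, \emph{Hidden symmetries and decay for the wave equation on the Kerr spacetime}, Ann. of Math. 182 (2015).

\bibitem{Ben} G. Benomio, \emph{The stable trapping phenomenon for black strings and black rings and its obstructions on the decay of linear waves}, Anal. PDE 14 (2021). Numbering as in arXiv:1809.07795.

\bibitem{CDY} V. Cardoso, \'O. J. C. Dias, S. Yoshida, \emph{Perturbations and absorption cross-section of infinite-radius black rings}, Phys. Rev. D 72 (2005).

\bibitem{Che} P. R. Chernoff, \emph{Essential self-adjointness of powers of generators of hyperbolic equations}, J. Funct. Anal. 12 (1973).

\bibitem{DRb} M. Dafermos, I. Rodnianski, \emph{A proof of the uniform boundedness of solutions to the wave equation on slowly rotating Kerr backgrounds}, Invent. Math. 185 (2011).

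\bibitem{DRrp} M. Dafermos, I. Rodnianski, \emph{A new physical-space approach to decay for the wave equation with applications to black hole spacetimes}, XVIth International Congress on Mathematical Physics, World Scientific, 2010.

\bibitem{DRl} M. Dafermos, I. Rodnianski, \emph{Lectures on black holes and linear waves}, Clay Math. Proc. 17 (2013).

\bibitem{DRSR} M. Dafermos, I. Rodnianski, Y. Shlapentokh-Rothman, \emph{Decay for solutions of the wave equation on Kerr exterior spacetimes III: the full subextremal case $|a|<M$}, Ann. of Math. 183 (2016).

\bibitem{Dias} \'O. J. C. Dias, \emph{Superradiant instability of large radius doubly spinning black rings}, arXiv:hep-th/0602064.

\bibitem{DSS} R. Donninger, W. Schlag, A. Soffer, \emph{On pointwise decay of linear waves on a Schwarzschild black hole background}, Comm. Math. Phys. 309 (2012).

\bibitem{ER1} R. Emparan, H. S. Reall, \emph{A rotating black ring solution in five dimensions}, Phys. Rev. Lett. 88 (2002).

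\bibitem{ER2} R. Emparan, H. S. Reall, \emph{Black rings}, Class. Quantum Grav. 23 (2006); arXiv:hep-th/0608012.

\bibitem{FKT} P. Figueras, M. Kunesch, S. Tunyasuvunakool, \emph{End point of black ring instabilities and the weak cosmic censorship conjecture}, Phys. Rev. Lett. 116 (2016).

\bibitem{GGH} V. Georgescu, C. G\'erard, D. H\"afner, \emph{Asymptotic completeness for superradiant Klein--Gordon equations and applications to the De Sitter--Kerr metric}, J. Eur. Math. Soc. 19 (2017).

\bibitem{How} L. N. Howard, \emph{Note on a paper of John W. Miles}, J. Fluid Mech. 10 (1961).

\bibitem{LMTT} P. Laul, J. Metcalfe, S. Tikare, M. Tohaneanu, \emph{Localized energy estimates for wave equations on $(1+4)$-dimensional Myers--Perry space-times}, SIAM J. Math. Anal. 47 (2015).

\bibitem{ML} C. S. Morawetz, D. Ludwig, \emph{An inequality for the reduced wave operator and the justification of geometrical optics}, Comm. Pure Appl. Math. 21 (1968).

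\bibitem{Mos} G. Moschidis, \emph{Logarithmic local energy decay for scalar waves on a general class of asymptotically flat spacetimes}, Ann. PDE 2 (2016).

\bibitem{Pet} P.-B. Peters, \emph{Price's law for scalar waves on $1+4$ dimensional subextremal Myers--Perry spacetimes}, arXiv:2610.33812.

\bibitem{SW} J. E. Santos, B. Way, \emph{The black ring is unstable}, arXiv:1503.00721.

\bibitem{Sch} V. Schlue, \emph{Decay of linear waves on higher-dimensional Schwarzschild black holes}, Anal. PDE 6 (2013).

\bibitem{Tat} D. Tataru, \emph{Local decay of waves on asymptotically flat stationary space-times}, Amer. J. Math. 135 (2013).

\bibitem{TT} D. Tataru, M. Tohaneanu, \emph{A local energy estimate on Kerr black hole backgrounds}, Int. Math. Res. Not. (2011).

\end{thebibliography}

\end{document}
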